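\documentclass[UKenglish,a4paper,cleveref,thm-restate]{lipics-v2021}
\usepackage{mathtools}
\hideLIPIcs
\nolinenumbers
\title{Earliest-Arrival Queries on Planar Timetables in Almost Linear Space}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\newcommand*{\bO}{\mathcal{O}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\first}{\mathrm{in}}
\newcommand*{\nxt}{\mathrm{next}}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\maketitle

\begin{abstract}
Computing the earliest arrival time between two stations is the basic task of journey planning.
The network is a graph whose edges can be used only at the times listed in a timetable.
If the graph is planar and its edges are always available, exact distances can be queried in polylogarithmic time using almost linear space.
To our knowledge, no such guarantee was known for planar timetables, where a hierarchy of separators gives space about \(M^{3/2}\) and query time about \(\sqrt{M}\) for \(M\) connections.
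In this paper, we close this gap.
For every fixed \(\eps>0\), we give a deterministic data structure of size \(\bO(M^{1+\eps})\) that answers exact earliest-arrival queries in polylogarithmic time, and that can report an optimal journey.
We assume nothing about the degrees, the travel times, or the distribution of the connections over the edges.
The result covers planar temporal graphs and planar time-dependent networks in discrete time.
\end{abstract}

\section{Introduction}\label{sec:intro}
The best route through a transport network depends on when one leaves.
Trains follow a schedule, roads are slower during rush hour, and contacts in a communication network exist only at certain moments.
A route planner answers many queries on the same network, so it is natural to preprocess that network; see Bast et al.~\cite{survey} for a survey.
We use the following model.

\begin{definition}\label{def:timetable}
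A \emph{timetable} consists of a simple graph \(G\), whose vertices are \emph{stations}, an integer \emph{period} \(T\geq 1\), and \(M\) \emph{connections} \((u,v,\alpha,\beta)\), where \(uv\) is an edge and \(\alpha<\beta\) are integers.
For every integer \(k\), such a connection provides a \emph{trip} that leaves \(u\) at time \(\alpha+kT\) and reaches \(v\) at time \(\beta+kT\).
A \emph{journey} is a sequence of trips in which each trip leaves the station reached by the previous one, no earlier than that one arrives.
The timetable is \emph{planar} if \(G\) is planar.
\end{definition}

The model has three familiar special cases.
A directed graph with positive integer lengths is a timetable with \(T=1\).
A \emph{time-dependent network} in discrete time~\cite{cooke} lists a travel time for every arc and each of \(T\) departure times; with waiting allowed, it is a timetable with \(T\) connections per arc.
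Finally, a \emph{temporal graph}~\cite{kempe} with strictly increasing paths is a timetable whose connections run only once.
If all its times lie in \([0,T-1]\), we can treat it as periodic, start no earlier than time \(0\), and read an arrival at time \(T\) or later as `unreachable'.

Queries on static planar graphs are well understood.
Reachability needs only linear space and constant time~\cite{hrt,thorup}.
For exact distances, Cabello's use of Voronoi diagrams~\cite{cabello} started a line of work~\cite{cdw,gmww} that led to the data structure of Charalampopoulos, Gawrychowski, Mozes, and Weimann~\cite{cgmw}, with \(\bO(n^{1+\eps})\) space and polylogarithmic query time on \(n\) vertices.
Long and Pettie~\cite{lp} improved the trade-off, and Mozes and Prigan~\cite{mp} recently obtained almost linear construction time.
These results do not apply to timetables.
The usual way to remove time is to copy each station once per event, and this destroys planarity: a grid served at many times becomes a three-dimensional grid-like graph.

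Much less is known when time is present.
Without preprocessing, one can run Dijkstra's algorithm~\cite{dreyfus}.
Labelling methods~\cite{ptl,ttl} are exact and fast in practice, but have no near-linear space guarantee.
Kontogiannis, Wagner, and Zaroliagis~\cite{kwz,kz} achieve subquadratic space and sublinear query time on sparse networks with continuous travel times; their answers are approximate and rely on assumptions about the travel times.
Bil\`o et al.~\cite{bilo} achieve linear space and polylogarithmic query time, even under updates, when the graph is a forest.
For planar timetables, we know of no data structure with polylogarithmic query time and strongly subquadratic space.

In this paper, we solve the \emph{earliest-arrival query problem} on planar timetables:
\begin{problem}\label{prob:ea}
Preprocess a planar timetable so that, given distinct stations \(s\) and \(t\) and an integer time \(\tau\), we can
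\begin{enumerate}
\item compute the earliest time at which a journey that leaves \(s\) no earlier than \(\tau\) reaches \(t\), and
\item report such a journey.
\end{enumerate}
\end{problem}

Our starting point is the idea behind the map-matching data structure of Buchin, Buchin, Gudmundsson, Popov, and Wong~\cite{source}.
They build a hierarchy of small balanced separators, precompute optimal paths to the \emph{transit} vertices in these separators, and answer a query by finding the best transit vertex.
The same principle underlies early planar distance oracles~\cite{arikati,djidjev}.
A routine adaptation to a planar timetable with \(n\) stations uses \(\bO(M\sqrt n)\) space and \(\bO(\sqrt n\log M)\) query time.
We keep the hierarchy and change three things:
\begin{itemize}
\item We charge \(\sqrt K\) for cutting an edge with \(K\) connections.
Two edges with \(K\) and \(K'\) connections have only \(\bO(\min(K,K'))=\bO(\sqrt{KK'})\) different earliest arrivals between them per period, so the tables for all pairs of transit edges have almost linear size.
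\item We find the best transit edge by point location in a Voronoi diagram, recursing on pieces of the graph and on their complements.
This part follows the static oracles~\cite{cgmw,gmww}.
\item Point location has to decide on which side of an optimal path a vertex lies.
The static oracles ultimately rely on Klein's representation of all shortest-path trees rooted on a face~\cite{klein}, for which we know no analogue in timetables.
Our main technical contribution is a replacement.
We cut a journey wherever the number of connections per transit edge halves, store small trees that contain the resulting segments, and add up crossing parities.
\end{itemize}
Together, these give the following result.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Fix \(0<\eps<1\).
Given a planar timetable with \(M\) connections, we can deterministically construct, in \(\bO(M^{2+\eps})\) time, a data structure of size \(\bO(M^{1+\eps})\) that solves \cref{prob:ea} exactly.
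It computes the earliest arrival time in \((\log M)^{\bO(1/\eps)}\) time, and reports an optimal journey in the same time per trip.
Alternatively, we can use \(M\cdot 2^{\bO(\sqrt{\log M\log\log M})}\) space and \(2^{\bO(\sqrt{\log M\log\log M})}\) query time.
\end{restatable}

The second trade-off is optimal in both space and query time up to factors \(M^{o(1)}\).
For a planar time-dependent network with \(n\) vertices and \(T\) time steps, the first uses \(\bO((nT)^{1+\eps})\) space, which is almost linear in the input.
For \(T=1\), we recover almost linear space and polylogarithmic query time for static distances.

We fix notation in \cref{sec:prelims} and build the hierarchy in \cref{sec:transit}.
In \cref{sec:side}, we decide on which side of an optimal path a vertex lies.
In \cref{sec:region}, we use this to handle journeys that start on the boundary of a region of the hierarchy.
We treat arbitrary queries and arbitrary planar timetables in \cref{sec:general}.

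\section{Preliminaries}\label{sec:prelims}
We work on a word RAM, and every time fits in \(\bO(1)\) words.
We assume that every station has a connection.
A set of vertices is \emph{connected} if it induces a connected subgraph.
Until \cref{sec:general}, we consider only timetables of the following form.

\begin{definition}\label{def:normal}
A timetable is \emph{normal} if its graph \(H\) is a connected simple plane graph with at least three vertices and maximum degree at most three, and every edge has a connection in each direction.
\end{definition}

Let \(m\) be the number of connections of the normal timetable.
The \emph{load} \(K_e\) of an edge \(e\) is its number of connections, so \(\sum_e K_e=m\).
For a set \(S\) of edges, let \(\lVert S\rVert=\sum_{e\in S}\sqrt{K_e}\).
Note that
\begin{equation}\label{eq:pairs}
\sum_{e,e'\in S}\min(K_e,K_{e'})\leq\lVert S\rVert^2\,.
\end{equation}
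For a set \(X\) of vertices, \(\partial X\) is the set of edges with exactly one endpoint in \(X\).
A trip goes from its \emph{tail} to its \emph{head}, and it \emph{enters} \(X\) if only its head is in \(X\).
We order the trips by arrival time and break ties by a fixed order of the connections.
Shifting all trips by a multiple of the period preserves this order.

\subparagraph*{Optimal forests.}
Let \(E\) be a set of edges and \(R\) a finite non-empty set of trips.
Consider the journeys that start with a trip of \(R\) and then use only edges of \(E\), and let \(C(E,R)\) be the set of their last trips.
For every vertex \(v\) that is the head of a trip in \(C(E,R)\), let \(\first(v)\) be the smallest such trip.

If \(\first(v)\notin R\) and its tail is \(u\), then \(\first(u)\) exists and arrives no later than \(\first(v)\) departs.
Following these trips backwards, the arrival times strictly decrease, so we eventually meet a trip of \(R\), where we stop.
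We call the resulting journey the \emph{path to \(v\)}, and its first trip the \emph{owner} of \(v\).
Without their first trips, the paths form a forest \(F(E,R)\), with one tree per owner.
Dijkstra's algorithm computes it in \(\bO(m\log m+\lvert R\rvert)\) time.

\begin{lemma}\label{lem:subpath}
Let \(c_0,\dots,c_k\) be the path to \(v\) in \(F(E,R)\), and let \(0\leq i\leq k\).
Suppose that \(E'\subseteq E\) contains the edges of \(c_{i+1},\dots,c_k\), and that the finite set \(R'\subseteq C(E,R)\) contains \(c_i\) but none of \(c_{i+1},\dots,c_k\).
Then \(c_i,\dots,c_k\) is the path to \(v\) in \(F(E',R')\).
\end{lemma}
\begin{proof}
The set \(C(E',R')\) contains \(c_i,\dots,c_k\) and is a subset of \(C(E,R)\).
Each of these trips is the smallest one with its head in the larger set, and hence also in the smaller set.
\end{proof}

For a connected set \(X\) and a set \(R\) of trips entering it, we write \(F(X,R)\) for the forest that may use all edges inside \(X\).
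It spans \(X\), because the timetable is normal.
For a trip \(x\) entering \(X\) and a vertex \(y\in X\), consider the path to \(y\) in \(F(X,\{x\})\).
Let \(a_X(x,y)\) be its arrival time, and let \(\pi_X(x,y)\) be its set of edges, excluding the edge of \(x\).
This set depends only on \(X\), \(y\), and the connection of \(x\).
By \cref{lem:subpath}, if \(x\) owns \(y\) in \(F(X,R)\), then the path to \(y\) is the same in both forests, and \(a_X(x,y)=\min_{x'\in R}a_X(x',y)\).

\section{Regions and Transit Edges}\label{sec:transit}
In this \lcnamecref{sec:transit}, we build a hierarchy in which the tables for all pairs of transit edges are small.
We use the following separator theorem.

\begin{theorem}[Gazit and Miller~\cite{gm}]\label{thm:gm}
Consider a \(2\)-connected plane graph with face sizes \(d_1,\dots,d_f\) and non-negative face weights that sum to \(1\), none exceeding \(2/3\).
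In almost linear time, one can find a simple cycle of length \(\bO(\sqrt{d_1^2+\dots+d_f^2})\) with weight at most \(2/3\) on either side.
\end{theorem}

\begin{lemma}\label{lem:cut}
Let \(X\) be a connected set of \(n\geq 2\) vertices of \(H\), and let \(w(X)\) be the total load of the edges inside \(X\).
We can split \(X\) into two connected sets of size at most \(3n/4\), so that the set \(S\) of edges between them has \(\lVert S\rVert=\bO(\sqrt{w(X)})\).
\end{lemma}
\begin{proof}
If some bridge of \(H[X]\) has at least \(n/4\) vertices on both sides, we cut it.
Otherwise, direct every bridge towards its larger side, and let \(B\) be a \(2\)-edge-connected component that no bridge leaves.
Every part attached to \(B\) by a bridge has fewer than \(n/4\) vertices.
If \(B\) were a single vertex, then \(n<1+3n/4\), so \(n<4\) and these parts would be empty, which is impossible.
Since the degrees are at most three, \(B\) is therefore \(2\)-connected, and each of its vertices has at most one part attached.

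Give each vertex of \(B\) the weight of itself and its attached part, which is at most \(1+n/4\leq 2n/3\).
In the dual of \(B\), replace the edge dual to \(e\) by a path of length \(\lceil\sqrt{K_e}\rceil+1\).
The result is \(2\)-connected.
Its faces correspond to the vertices of \(B\), and each consists of at most three such paths, so the squared face sizes sum to \(\bO(w(X))\).
The simple cycle of \cref{thm:gm} is dual to a cut of \(B\) whose two sides are connected.
Each attached part joins the side of its vertex.
\end{proof}

\subparagraph*{Data structure.}
Applying \cref{lem:cut} recursively gives a binary tree of depth \(D=\bO(\log m)\) whose leaves are the vertices of \(H\).
We call its nodes \emph{blocks}.
Fix an integer \(h\geq 1\) and let \(L=\lceil D/h\rceil\).
For \(0\leq i\leq L\), the \emph{pieces of level \(i\)} are the blocks of depth \(ih\) and the leaves of smaller depth.
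A piece of level \(i<L\) is partitioned into at most \(2^h\) pieces of level \(i+1\), its \emph{children}.
The pieces of level \(L\) are single vertices.

A piece \(A\) of level \(i\geq 1\), with parent \(\hat A\), defines the following \emph{regions}:
\begin{itemize}
\item The set \(A\) is an \emph{inner region} of rank \(L-i\).
Its \emph{subregions} are its children.
\item Each component of \(H-A\) is an \emph{outer region} of rank \(L+i\).
Its subregions are the children of \(\hat A\) and the components of \(H-\hat A\) that it contains.
\end{itemize}
We distinguish regions defined at different levels or by different pieces, even if they have the same vertices.
All regions are connected, and those of rank \(0\) are single vertices.
Every other region is partitioned by its subregions, which have smaller rank.

The vertices outside \(A\) are covered by the siblings of \(A\) and of its ancestors in the binary tree, and these siblings are connected.
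Hence \emph{every region, and the complement of every region, is a disjoint union of at most \(D\) blocks}.
In particular, a region has at most \(2^h+D\) subregions.
We number the vertices so that blocks are intervals.
A binary search then finds the subregion that contains a given vertex.

The \emph{transit edges} of a region \(\Omega\) of positive rank are the edges in \(S(\Omega)=\bigcup_{\Omega'}\partial\Omega'\), where \(\Omega'\) ranges over its subregions.
They include \(\partial\Omega\).
Connections and trips on these edges are \emph{transit} connections and trips of \(\Omega\).

\begin{lemma}\label{lem:total}
Over all regions of positive rank, \(\sum_\Omega\lVert S(\Omega)\rVert^2=\bO(4^h m\log^4 m)\).
\end{lemma}
\begin{proof}
First consider the pieces \(A\) of one level, and let \(S_X\) be the cut that splits a block \(X\).
Every edge of \(\partial A\) lies in \(S_X\) for one of the at most \(D\) proper ancestors \(X\) of \(A\).
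An edge is incident to at most two of the pieces, so the Cauchy--Schwarz inequality gives
\[
\sum_A\lVert\partial A\rVert^2
\leq D\sum_X\sum_A\lVert\partial A\cap S_X\rVert^2
\leq D\sum_X\bigl(2\lVert S_X\rVert\bigr)^2
=\bO\Bigl(D\sum_X w(X)\Bigr)=\bO(D^2m)\,.
\]
Now assign to a piece \(\hat A\) its own inner region and the outer regions of its children.
These are at most \(1+2^hD\) regions.
The transit edges of each lie in the union of the sets \(\partial A\) over the children \(A\) of \(\hat A\), so \(\lVert S(\Omega)\rVert^2\leq 2^h\sum_A\lVert\partial A\rVert^2\).
Summing over all \(\hat A\) on the \(L\leq D\) levels proves the claim.
\end{proof}

From here on, \(\bO^*(\cdot)\) hides a factor \((\log m)^{\bO(L)}\).

\section{Side Queries}\label{sec:side}
In this \lcnamecref{sec:side}, we decide on which side of an optimal path a vertex lies.
We phrase this as a crossing parity, so that we can add the answers for parts of a path.
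Sets of edges are added modulo \(2\).

Extend \(H\) to a simple triangulation.
The new edges carry no connections and do not change the regions.
Fix a triangle \(f_\infty\) and, for each vertex \(t\), an incident triangle \(f(t)\).
If \(F\) is a spanning tree of \(H\), the other edges of the triangulation are dual to a spanning tree \(F^*\) on the triangles.
It has maximum degree at most three, and we root it at \(f_\infty\).
An edge \(g\notin F\) forms a cycle \(Z_g\) with \(F\), and \(Z_g\) separates the triangles below \(g\) in \(F^*\) from all the others.

Choosing one edge from the cut of every block gives a spanning tree \(Y\) of \(H\) that is connected on every block.
For a set \(Q\) of edges, let \(\rho_t(Q)\) be the parity of the number of edges of \(Q\) crossed by the path from \(f(t)\) to \(f_\infty\) in \(Y^*\).
It has three properties.
\begin{description}
\item[(P1)] The map \(\rho_t\) is linear and vanishes on the edges of \(Y\).
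On a single edge, it is an ancestor test in \(Y^*\), which takes constant time.
\item[(P2)] If all degrees in \(Z\) are even, then every dual path from \(f(t)\) to \(f_\infty\) crosses \(Z\) with parity \(\rho_t(Z)\).
In particular, for any spanning tree \(F\), we have \(\rho_t(Z_g)=1\) if and only if \(f(t)\) is below \(g\) in \(F^*\).
\item[(P3)] If all degrees in \(Z\) are even and \(Z\) has no vertex in a connected set \(U\), then \(\rho_t(Z)\) is the same for all \(t\in U\).
Indeed, the triangles incident to \(U\) are connected in the dual without crossing \(Z\).
\end{description}

\begin{problem}\label{prob:side}
Assign a short \emph{name} to every path \(\pi_\Omega(x,y)\), where \(\Omega\) is a region, \(x\) enters \(\Omega\), and \(y\in\Omega\).
Construct a data structure that computes \(\rho_t(\pi_\Omega(x,y))\) from this name and a vertex \(t\).
\end{problem}
We call this a \emph{side query in \(\Omega\)}.
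We do not store all the names; we compute a name during preprocessing whenever we need it.

\subparagraph*{Intuition.}
We would like to store the optimal tree of every transit connection, compressed to its transit trips.
Side queries on its paths would then reduce to side queries in the subregions.
However, an edge of high load has many such trees, and each of them may contain many transit edges of low load, so this exceeds the bound of \cref{eq:pairs}.
We therefore forbid each tree to use transit edges of much lower load than the edge it starts from.
When a path uses a forbidden edge, we continue in a tree of that edge.
The load halves at every such switch, so there are few switches.

\subparagraph*{Vertices outside the region.}
The case \(t\notin\Omega\) needs no recursion.

\begin{lemma}\label{lem:outside}
For any set \(Q\) of edges of \(H\) inside a region \(\Omega\), we can store \(\bO(D)\) words from which \(\rho_t(Q)\) can be computed in \(\bO(D)\) time for every \(t\notin\Omega\).
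\end{lemma}
\begin{proof}
Join the subtrees of \(Y\) on the blocks of \(\Omega\) into a spanning tree of \(H[\Omega]\), using fewer than \(D\) edges.
Let \(Z\) be the sum of the cycles that the edges of \(Q\) outside this tree form with it.
Then \(Q+Z\) is a subset of the tree, so it has fewer than \(D\) edges outside \(Y\), which we store.
By (P3), \(\rho_t(Z)\) is constant on each of the at most \(D\) blocks of the complement of \(\Omega\), and we store these bits.
\end{proof}

\subparagraph*{Point location.}
Let \(R\) be a finite non-empty set of trips entering a region \(\Omega\).
We extend \(F(\Omega,R)\) to a spanning tree \(F\) of \(H\), its \emph{completion}, in three steps.
\begin{enumerate}
\item Take the subtrees of \(Y\) on the blocks of the complement of \(\Omega\).
Add edges of \(H-\Omega\) until each component of \(H-\Omega\) is spanned by one tree.
\item Add \(F(\Omega,R)\) and the edges of its owners.
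Each tree of the forest now hangs from the outside by one edge.
\item Add edges of \(H\) until the result is a spanning tree.
\end{enumerate}
The edges that join trees in steps~1 and~3 are \emph{links}.
There are fewer than \(D\) of them.

\begin{lemma}\label{lem:description}
Every path in \(F\) is a sum of edges of \(Y\), \(\bO(D)\) other edges, and \(\bO(D)\) paths of the form \(\pi_\Omega(x,y)\).
\end{lemma}
\begin{proof}
The links split the path into at most \(D\) subpaths.
Each lies in a subtree of \(Y\) together with the trees that hang from it.
The route from a vertex \(y\in\Omega\) with owner \(x\) to that subtree is \(\pi_\Omega(x,y)\) plus the edge of \(x\).
A subpath is the sum of at most two such routes and a path in \(Y\).
\end{proof}

We call the list of these \(\bO(D)\) edges and names a \emph{description} of the path.
By (P1), it lets us evaluate \(\rho_t\) on the path with \(\bO(D)\) side queries in \(\Omega\).

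\begin{lemma}\label{lem:locate}
Suppose that \(k\geq 1\) triangles are marked.
We can partition \(F^*\) into \(k\) subtrees, called \emph{clusters}, so that each contains one marked triangle and is adjacent to the others along \(\bO(\log m)\) edges.
After storing \(\bO(k)\) descriptions, we can find the cluster of \(f(t)\) with \(\bO(\log^2 m)\) side queries in \(\Omega\).
\end{lemma}
\begin{proof}
Consider a subtree of \(F^*\) with \(j\geq 2\) marked triangles, and take its centroid with respect to the marks.
The centroid has at most three branches, so the heaviest one has between \((j-1)/3\) and \(j/2\) marks.
We cut the edge \(g\) leading to that branch and recurse on both parts.
This gives a decision tree with \(k\) leaves and depth \(\bO(\log m)\).
A cluster is adjacent to others only along the edges cut on the way to its leaf.
At each node, we store \(g\) and a description of the path in \(F\) between its endpoints.
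By (P2), the value \(\rho_t(Z_g)\) tells us which part contains \(f(t)\).
\end{proof}

\subparagraph*{Data structure.}
Let \(\Omega\) be a region of positive rank.
For every transit connection with its head in \(\Omega\), fix one of its trips \(c\), and let \(e\) be its edge.
Let \(E_c\) consist of the edges of \(H\) inside \(\Omega\), except the transit edges of load less than \(K_e/2\).
The \emph{restricted tree} of \(c\) is \(F(E_c,\{c\})\), rooted at the head of \(c\).
Its \emph{key trips} are those trips \(\first(v)\) that are transit trips of \(\Omega\); they include \(c\).
Let \(k_c\) be their number.

The key trips other than \(c\) use distinct edges, so \(k_c\) is at most twice the number of transit edges \(e'\) with \(K_{e'}\geq K_e/2\).
For such an edge, \(K_e\leq 2\min(K_e,K_{e'})\).
By \cref{eq:pairs},
\begin{equation}\label{eq:keys}
\sum_c k_c\leq 4\lVert S(\Omega)\rVert^2\,.
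\end{equation}
For a key trip \(d\), let \(P_d\) be the path in the restricted tree from the head of \(c\) to the head of \(d\).
Instead of the tree itself, we store the following structure for every subregion.

\begin{lemma}\label{lem:restricted}
Let \(\Omega'\) be a subregion of \(\Omega\).
After storing \(\bO(k_c)\) descriptions and \(\bO(k_c\log m)\) further words, we can compute \(\rho_t(P_d)\) for any key trip \(d\) and any \(t\in\Omega'\), using \(\bO(\log^2 m)\) side queries in \(\Omega'\) and \(\bO(\log^2 m)\) additional time.
\end{lemma}
\begin{proof}
Let \(R\) be the set of key trips that enter \(\Omega'\).
If there are none, the restricted tree avoids \(\Omega'\), and we let \(R\) consist of an arbitrary trip entering \(\Omega'\).
Let \(F\) be the completion of \(F(\Omega',R)\).
By \cref{lem:subpath}, every edge of the restricted tree inside \(\Omega'\) belongs to \(F\).

Let \(F_d\) be the path in \(F\) between the endpoints of \(P_d\).
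All degrees in \(P_d+F_d\) are even, so this set is the sum of the cycles of its edges outside \(F\).
Thus
\[
\rho_t(P_d)=\rho_t(F_d)+\sum_{g\in P_d\setminus F}\rho_t(Z_g)\pmod 2\,.
\]
We store a description of \(F_d\) for every \(d\), which gives the first term.
No edge in the sum lies inside \(\Omega'\), so two kinds of edges remain.

Suppose first that \(g\) has no endpoint in \(\Omega'\).
By step~1 of the completion, \(Z_g\) avoids \(\Omega'\), and by (P3), \(\rho_t(Z_g)\) is the same for all \(t\in\Omega'\).
We store the total contribution of these edges as one bit for every \(d\).

Otherwise, \(g\) belongs to the set \(\Gamma\) of edges in \(\partial\Omega'\setminus F\) that carry a key trip other than \(c\).
Mark both triangles of every edge in \(\Gamma\), or one arbitrary triangle if \(\Gamma\) is empty, and apply \cref{lem:locate}.
A cluster has only one marked triangle, so no edge of \(\Gamma\) is internal to a cluster.
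Let \(f\) be the marked triangle in the cluster of \(f(t)\).
Then, for \(g\in\Gamma\), we have \(\rho_t(Z_g)=1\) if and only if \(f\) is below \(g\) in \(F^*\).

It remains to count the edges \(g\in\Gamma\) such that \(f\) is below \(g\) in \(F^*\) and the head of \(d\) is below \(g\) in the restricted tree.
Each condition says that a preorder number lies in an interval determined by \(g\).
We are therefore counting, among at most \(k_c\) axis-parallel rectangles, those that contain a query point.
A two-level segment tree~\cite{book} does this in \(\bO(\log^2 m)\) time and \(\bO(k_c\log m)\) space.
\end{proof}

\subparagraph*{Names.}
We define the name of \(\pi_\Omega(x,y)\) by induction on the rank of \(\Omega\).
For rank \(0\), the path and its name are empty.
Otherwise, we cut the journey from \(x\) to \(y\) into segments.
The first starts with the transit trip \(z_0=x\).
The segment that starts with \(z_j\) ends just before the first later transit trip whose edge has less than half the load of the edge of \(z_j\).
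That trip is \(z_{j+1}\); if there is none, the segment ends at \(y\).
There are at most \(1+\log_2 m\) segments.

Let \(d_j\) be the last transit trip of segment \(j\), let \(\Omega_j\) be the subregion that it enters, and let \(y_j\in\Omega_j\) be the last vertex of the segment.
By \cref{lem:subpath}, the journey from \(z_j\) to \(d_j\) is, up to a shift by a multiple of the period, a path in the restricted tree of \(z_j\).
By the same lemma, the rest of the segment is \(\pi_{\Omega_j}(d_j,y_j)\).
Hence
\begin{equation}\label{eq:split}
\pi_\Omega(x,y)=\sum_{j\geq 1}\{\text{edge of }z_j\}+\sum_{j\geq 0}\bigl(P_{d_j}+\pi_{\Omega_j}(d_j,y_j)\bigr)\,.
\end{equation}
For every \(j\), the name contains the edge of \(z_j\), a pointer to the key trip \(d_j\) in the restricted tree of \(z_j\), and the name of \(\pi_{\Omega_j}(d_j,y_j)\).
It also contains the data of \cref{lem:outside} for the whole path.

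\subparagraph*{Side query.}
If \(t\notin\Omega\), we use \cref{lem:outside}.
Otherwise, we find the subregion that contains \(t\) and evaluate \(\rho_t\) on each term of \cref{eq:split}.
We use (P1) for the single edges, \cref{lem:restricted} for the paths \(P_{d_j}\), and recursion for the remaining paths.

\subparagraph*{Running time and space.}
A side query makes \(\bO(\log^3 m)\) side queries in regions of smaller rank and spends \(\bO(\log^3 m)\) further time.
A name consists of \(\bO(\log m)\) words and \(\bO(\log m)\) names of smaller rank.
The ranks are at most \(2L\), so both the query time and the size of a name are \(\bO^*(1)\).
By \cref{eq:keys}, a region needs \(\bO^*(\lVert S(\Omega)\rVert^2)\) space for each of its at most \(2^h+D\) subregions.
By \cref{lem:total}, the total is \(\bO^*(8^hm)\).

Each tree, node of a decision tree, stored bit, and level of a name is obtained from a constant number of optimal forests and \(\bO(D)\) traversals of the triangulation.
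The construction thus takes \(\bO^*(m)\) time per stored word.
We have shown the following.

\begin{theorem}\label{thm:side}
For a normal timetable, we can solve \cref{prob:side} with names of size \(\bO^*(1)\), query time \(\bO^*(1)\), space \(\bO^*(8^hm)\), and construction time \(\bO^*(8^hm^2)\).
\end{theorem}

\section{Region Queries}\label{sec:region}
We now use side queries to compute arrival times for journeys that start on the boundary of a region.

\begin{problem}\label{prob:region}
Preprocess a normal timetable so that, given a region \(\Omega\), a trip \(x\) entering it, and a vertex \(t\in\Omega\), we can compute \(a_\Omega(x,t)\).
\end{problem}

\subparagraph*{Intuition.}
An optimal journey enters the subregion of \(t\) for the last time on some transit trip.
For a fixed set of such trips, point location leaves only a few candidates.
The relevant set changes with the departure time, but each transit edge causes few changes, so we can assemble the set from a few fixed ones.

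\begin{lemma}\label{lem:owner}
Let \(R\) be a finite non-empty set of trips entering a region \(\Omega\).
Using \(\bO^*(\lvert R\rvert)\) space in addition to \cref{thm:side}, we can find in \(\bO^*(1)\) time, for any \(t\in\Omega\), a set of \(\bO(\log m)\) trips of \(R\) that contains the owner of \(t\) in \(F(\Omega,R)\).
\end{lemma}
\begin{proof}
Let \(F\) be the completion of \(F(\Omega,R)\).
Label each vertex of \(\Omega\) by its owner, and all other vertices by \(\bot\).
An edge of \(F\) whose endpoints have different labels is a link or the edge of an owner.
Mark the \(\bO(\lvert R\rvert+D)\) triangles incident to such edges, and apply \cref{lem:locate}.

Gluing the triangles of a cluster along the edges of its subtree gives a triangulated polygon without interior vertices.
Each side of this polygon is either an edge of \(F\) or one of the \(\bO(\log m)\) edges leading to other clusters.
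The cluster has one marked triangle, so the label changes along at most three sides of the first kind.
Hence only \(\bO(\log m)\) labels occur in the cluster, and we store them with it.
Since \(t\) is a vertex of \(f(t)\), its owner is stored with the cluster of \(f(t)\).
\end{proof}

\subparagraph*{Data structure.}
Fix a region \(\Omega\) of positive rank, a subregion \(\Omega'\), and an edge \(e\in\partial\Omega\).
Let \(x_1<\dots<x_k\) be the trips that enter \(\Omega\) along \(e\) and arrive during the first period \([0,T)\), so \(k\leq K_e\).
For \(e'\in\partial\Omega'\), let \(\nxt(x_i,e')\) be the smallest trip that enters \(\Omega'\) along \(e'\) on some journey that starts with \(x_i\) and stays in \(\Omega\).
If \(e'=e\), this is \(x_i\) itself, and for the other edges of \(\partial\Omega\) it is undefined.
Let \(R(x_i)\) be the set of all defined trips \(\nxt(x_i,e')\).

\begin{lemma}\label{lem:steps}
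For fixed \(e'\), the sequence \(\nxt(x_1,e'),\dots,\nxt(x_k,e')\), if defined, consists of at most \(\min(K_e,K_{e'})+1\) runs of equal trips.
\end{lemma}
\begin{proof}
The sequence has length at most \(K_e\), which settles the case \(e'=e\).
Otherwise, it is non-decreasing, because a later arrival at the head of \(e\) allows only fewer continuations.
The trip \(x_k\) precedes the shift of \(x_1\) by one period.
So all entries lie between \(\nxt(x_1,e')\) and its shift by one period, and this range contains at most \(K_{e'}+1\) trips on \(e'\).
\end{proof}

We build a segment tree~\cite{book} on \(\{1,\dots,k\}\).
Every run is an interval of indices, and we assign its trip to the \(\bO(\log m)\) canonical nodes of that interval.
Let \(R_\nu\) be the set of trips assigned to node \(\nu\).
Then \(R(x_i)\) is the union of the sets \(R_\nu\) on the path from leaf \(i\) to the root.
For every non-empty \(R_\nu\), we store the structure of \cref{lem:owner} in the region \(\Omega'\).

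\subparagraph*{Arrival query.}
If \(\Omega\) has rank \(0\), we return the arrival time of \(x\).
Otherwise, we shift \(x\) by a multiple of the period so that it becomes some \(x_i\), and we find the subregion \(\Omega'\) that contains \(t\).
For every non-empty \(R_\nu\) on the path from leaf \(i\) to the root, \cref{lem:owner} gives \(\bO(\log m)\) candidates \(x'\).
We compute \(a_{\Omega'}(x',t)\) recursively for all of them, take the minimum, and undo the shift.

\subparagraph*{Correctness.}
We first claim that
\[
a_\Omega(x_i,t)=\min_{x'\in R(x_i)}a_{\Omega'}(x',t)\,.
\]
Every term on the right is attained by a journey that starts with \(x_i\) and stays in \(\Omega\).
Conversely, take an optimal journey, and let \(e'\) be the edge on which it last enters \(\Omega'\).
The trip \(\nxt(x_i,e')\) reaches the same vertex no later, so the rest of the journey can follow it.
This proves the claim.
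Within each \(R_\nu\), the minimum is attained by the owner of \(t\), which is one of the candidates.

\subparagraph*{Running time and space.}
A query makes \(\bO(\log^2 m)\) recursive calls of smaller rank and spends \(\bO^*(1)\) time on point location, so it takes \(\bO^*(1)\) time in total.
A transit edge lies on the boundary of at most two subregions.
By \cref{lem:steps,eq:pairs}, the sets \(R_\nu\) of a region have total size \(\bO(\lVert S(\Omega)\rVert^2\log m)\).
The segment trees have \(\bO(\sum_{e\in\partial\Omega}K_e)=\bO(\lVert S(\Omega)\rVert^2)\) nodes per subregion.
We compute one optimal forest for each leaf and each non-empty node, and construct the descriptions as before.
With \cref{lem:total}, we obtain the result of this \lcnamecref{sec:region}.

\begin{theorem}\label{thm:region}
We can solve \cref{prob:region} with query time \(\bO^*(1)\), space \(\bO^*(8^hm)\), and construction time \(\bO^*(8^hm^2)\).
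\end{theorem}

\section{General Earliest-Arrival Queries}\label{sec:general}
It remains to allow arbitrary planar timetables and arbitrary starting stations.
We first make the timetable normal.

\begin{lemma}\label{lem:normal}
A planar timetable with \(M\) connections and at least three stations can be transformed into a normal timetable with \(m=\bO(M\log M)\) connections, so that each earliest-arrival query reduces to one such query in the normal timetable.
An optimal journey in the latter that visits no vertex twice yields an optimal journey in the former, with one trip for every \(\bO(\log M)\) trips.
\end{lemma}
\begin{proof}
Add edges without connections until \(G\) is connected, keeping it planar, and fix an embedding.
Let \(\lambda=\lceil\log_2(2M)\rceil\) and \(\sigma=2\lambda+1\).
Replace each station \(v\) by a rooted binary tree \(B_v\) of height at most \(\lambda\), with one leaf for each incident edge, in cyclic order.
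The resulting graph \(H\) is simple, connected, and plane.
It has maximum degree at most three and \(N=\bO(M)\) vertices.
The new period is \(\sigma T\).

Consider a connection \((u,v,\alpha,\beta)\) whose edge joins leaves of depths \(i\) and \(j\).
We replace it by
\begin{itemize}
\item \(i\) consecutive connections of duration one down \(B_u\), leaving the root at time \(\sigma\alpha\);
\item a \emph{main} connection between the leaves, from time \(\sigma\alpha+i\) to time \(\sigma\beta-j\); and
\item \(j\) consecutive connections of duration one up \(B_v\), reaching the root at time \(\sigma\beta\).
\end{itemize}
The main connection has positive duration, since \(\sigma>2\lambda\).
Every journey in \(G\) gives a journey between the corresponding roots, with its departure and arrival times multiplied by \(\sigma\).

Conversely, consider a journey that leaves the root of \(B_s\) no earlier than \(\sigma\tau\) and reaches the root of \(B_t\) at time \(\theta\).
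If two consecutive main trips correspond to an arrival at time \(\beta\) and a departure at time \(\alpha'\), then \(\sigma\beta-\lambda\leq\sigma\alpha'+\lambda\), so \(\beta\leq\alpha'\).
Similarly, the first main trip corresponds to a departure no earlier than \(\tau\), and the last to an arrival no later than \((\theta+\lambda)/\sigma\).
The main trips thus form a journey in \(G\).
If \(\theta\) is the earliest arrival time in \(H\), it follows that \(\lfloor(\theta+\lambda)/\sigma\rfloor\) is the earliest arrival time in \(G\).
A journey that repeats no vertex makes \(\bO(\log M)\) trips during each visit to a tree \(B_v\).

Finally, let \(\mu\) be the longest duration of a connection in \(H\).
If a vertex can be reached at all, it can be reached within time \(N(\sigma T+\mu)\).
We add a dummy connection of duration \(N(\sigma T+\mu)+1\) to every edge in each direction.
Then an optimal journey uses a dummy connection only if the destination was unreachable, and we recognise this case from the arrival time.
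\end{proof}

We can now prove the main result.

\thmmain*
\begin{proof}
With two stations, a binary search among the connections suffices.
Otherwise, we apply \cref{lem:normal} and build the data structure of \cref{thm:region}.

Consider a query \((s,t,\tau)\) in the normal timetable.
The set \(\{s\}\) is a piece of level \(L\), so the component \(\Omega\) of \(H-s\) that contains \(t\) is a region.
After leaving \(s\) for the last time, a journey to \(t\) stays in \(\Omega\).
For each of the at most three edges from \(s\) to \(\Omega\), we find the trip \(x\) that arrives first among those leaving no earlier than \(\tau\).
This is a binary search in a precomputed table for one period.
We return the smallest of the values \(a_\Omega(x,t)\).

To report a journey, we work backwards from \(t\).
We query the earliest arrival time at each of the at most three neighbours of the current vertex, taking it to be \(\tau\) at \(s\).
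For some neighbour, the best trip leaving after that time attains the earliest arrival time at the current vertex.
We record this trip and move to that neighbour.
The earliest arrival time strictly decreases, so we reach \(s\) without repeating a vertex.
By \cref{lem:normal}, we make \(\bO(\log M)\) queries per reported trip.

The space is \(8^hM(\log M)^{\bO(L)}\), the construction time is \(8^hM^2(\log M)^{\bO(L)}\), and the query time is \((\log M)^{\bO(L)}\), where \(L=\bO(1+(\log M)/h)\).
Taking \(h=\lceil(\eps/4)\log_2 M\rceil\) gives \(8^h=\bO(M^{3\eps/4})\) and \(L=\bO(1/\eps)\), which proves the first trade-off.
Taking \(h=\lceil\sqrt{\log M\log\log M}\rceil\) proves the second.
\end{proof}

Replacing every connection \((u,v,\alpha,\beta)\) by \((v,u,-\beta,-\alpha)\) reverses all journeys.
The same bounds therefore hold for the latest departure time that meets a given deadline.

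\section{Conclusion}\label{sec:concl}
We have shown that every planar timetable has an exact earliest-arrival oracle with almost linear size and polylogarithmic query time.
In this sense, schedules cost little more than fixed edge lengths.
The result is theoretical: the exponent of the logarithm grows with \(1/\eps\), and the construction takes slightly more than quadratic time.

Several questions remain.
Can the construction time be made almost linear, as it can for static planar graphs~\cite{mp}?
Can the query time be bounded by a fixed power of \(\log M\) in \(M^{1+o(1)}\) space, as Long and Pettie~\cite{lp} achieve in the static case?
Finally, our bounds count discrete connections.
With piecewise linear travel times, the arrival function between two vertices can have superpolynomially many breakpoints~\cite{fhs}, and the same holds for parametric shortest paths in planar graphs~\cite{gr}.
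Our transit tables would then be too large.
Is there a \((1+\eps)\)-approximate oracle of almost linear size for such planar networks?

\end{document}
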